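\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Throughput of Half-Duplex Wireless Networks\\ With Propagation Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $N$ half-duplex nodes is considered in which every node hears every other node, overlapping arrivals collide, and signals travel at finite speed.
Its throughput is at most $N/2$, a bound known to be attained by certain special geometries.
For every even $N\geq4$, the bound is shown to be tight for almost every placement in two or more dimensions as the minimum packet duration $\delta$ tends to zero.
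When the nodes communicate in fixed pairs, the gap to $N/2$ is $\delta^{2/((N+1)(N-2))+o(1)}$ for almost every placement, and the placements with a vanishing gap are exactly characterized by a parity condition on the delays.
For $N$ random nodes in a square, the packet duration at which the throughput reaches any fixed fraction of $N/2$ is shown to be $\exp(-\Theta(N^2))$.
The converse of this last result holds for all schedules and all choices of destinations.
\end{abstract}

\section{Introduction} \label{sec:intro}
A basic question about a shared wireless medium is how many packets it can carry at once.
If propagation is instantaneous and all nodes hear each other, the answer is one.
Even with spatial reuse and relaying, $N$ nodes in the plane deliver a total rate of only $O(\sqrt N)$ to random destinations \cite{Gupta:00}.

Propagation delays change the answer, because two packets that overlap at one node may be disjoint at another.
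This effect is prominent in underwater acoustic networks.
Chitre, Motani, and Shahabudeen \cite{Chitre:12} showed that the throughput of $N$ half-duplex nodes is at most $N/2$, and they found special geometries that attain this value.
Equality requires every node to be sending or receiving useful data at all times, as if there were no interference.
There are $N(N-1)/2$ delays but only $O(N)$ coordinates, so the delays of a large network cannot be chosen freely.
This leaves open whether the bound is tight for typical networks, and how short the packets must be to approach it.

\subsection{Motivating Example} \label{subsec:example}
Place four nodes at the corners of a unit square, let signals travel at unit speed, and divide time into slots of length $1/12$.
A side takes $12$ slots and a diagonal takes $12\sqrt2=16.9705\ldots$ slots.
At the start of every even slot, let each node send a packet of $0.97$ slots to the opposite corner.
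Modulo two slots, a node transmits during $[0,0.97)$, and the interference from its two neighbors arrives during the same interval.
Its desired packet arrives during $[0.9705\ldots,1.9405\ldots)$.
All packets succeed, and the throughput is $1.94$.
Slots of length $1/70$ give $1.988$.

The $3\times4$ rectangle behaves differently.
We will see that no exchange between fixed pairs of its corners exceeds $2-1/60$, however short the packets are.
The obstruction is the identity $3\cdot3-4-5=0$ among the sides of a triangle, in which all three coefficients are odd.
We show that relations of this kind are the only obstruction for any number of pairs, and that approximate relations determine the required packet duration.

\subsection{Previous Work}
Making desired delays odd and interfering delays even is an idea of Cadambe and Jafar \cite{Cadambe:07,Cadambe:08}, who also proposed shrinking the symbol duration to handle random delays.
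It gives throughput $K/2$ to $K$ one-way links, which is $N/4$ in terms of the number of nodes.
Placements with exactly aligned delays were studied in \cite{Mathar:09}.
Our schedules apply the same even--odd pattern in both directions, as in the examples of \cite{Chitre:12}, so that interference reaches a node while it transmits.
Schedules for particular topologies and for variable packet durations were developed in \cite{Lmai:17,Anjangi:17}.

For line-of-sight interference channels with independent delays, Grokop, Tse, and Yates \cite{Grokop:11} used generalized arithmetic progressions, the time-domain form of the monomial alignment of \cite{Cadambe:08}.
They obtained linear scaling with bandwidth $\exp(O(K^2\log K))$.
We use such progressions to find a slot length for arbitrary delays.
The resulting statement is a transference inequality of the type in \cite{Hastad:88,Banaszczyk:93}, which we prove directly.
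Li and \"Ozg\"ur \cite{Li:16} bounded the diversity needed for vector space alignment by composing maps that nearly preserve a signal space, and our converse for fixed pairs composes time shifts in a similar way.
Our converse for random networks splits frequencies and selects a scale in the manner of Bourgain \cite{Bourgain:86}.
Theorem \ref{thm:generic} relies on the theorem of Kleinbock and Margulis \cite{Kleinbock:98}.

\subsection{Paper Organization}
Section \ref{sec:formulation} defines the network and its throughput, and Section \ref{sec:main} states three theorems.
The two that concern a fixed network are proved in Section \ref{sec:fixed}, and the one for large random networks is proved in Section \ref{sec:random}.
Section \ref{sec:discussion} treats other traffic patterns and full-duplex nodes, and Section \ref{sec:conclusion} lists what remains open.

\section{Problem Formulation} \label{sec:formulation}
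Vectors and matrices are written in boldface.
We write $[1:N]=\{1,\ldots,N\}$, $a^+=\max(0,a)$, and $\ii=\sqrt{-1}$.
The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_1$ is the $\ell_1$ norm.
The \emph{density} of a periodic subset of $\mathbb{R}$ is the fraction of a period that it occupies.

\subsection{Half-Duplex Networks With Propagation Delays}
Nodes $1,\ldots,N$ are located at distinct points $\bp_1,\ldots,\bp_N\in\mathbb{R}^d$.
The delay between nodes $i$ and $j$ is $\tau_{ij}=\|\bp_i-\bp_j\|$, so that $\tau_{jj}=0$.
Let
\begin{equation}
M=\frac{N(N-1)}{2},
\end{equation}
and let $\bt\in\mathbb{R}^M$ list the delays of all unordered pairs of distinct nodes.

A \emph{packet} $(i,j,I)$ consists of a sender $i$, a destination $j\neq i$, and a bounded half-open time interval $I$.
A \emph{$\delta$-schedule} is a collection of packets of length at least $\delta$ in which packets with the same sender do not overlap.
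The packet $(i,j,I)$ is \emph{successful} if
\begin{equation} \label{eq:success}
(I+\tau_{ij})\cap(I'+\tau_{kj})=\emptyset
\end{equation}
for every other packet $(k,l,I')$.
The case $k=j$ is the half-duplex constraint.

\subsection{Throughput}
Let $T_{ij}$ be the union of the intervals of the successful packets from $i$ to $j$.
The throughput of a schedule is
\begin{equation}
\limsup_{W\to\infty}\frac1W\sum_{i\neq j}\big|T_{ij}\cap[0,W]\big|,
\end{equation}
and $S(\delta)$ is its supremum over all $\delta$-schedules.
For even $N$, a \emph{pairing} $\cP$ is a partition of the nodes into pairs.
We write $i'$ for the partner of $i$, and we set $b_{ij}=1$ if $j=i'$ and $b_{ij}=0$ otherwise.
Let $S_{\cP}(\delta)$ be the supremum over the $\delta$-schedules in which every node sends only to its partner.
Both suprema are nonincreasing in $\delta$.

It suffices to consider schedules with an integer period in which all packets succeed.
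To see this, keep the successful packets, intersect them with $[0,W]$, discard pieces shorter than $\delta$, and repeat the result with period $\lceil W+\max\tau_{ij}\rceil$.
The loss vanishes along a suitable sequence $W\to\infty$.
All schedules in the converse proofs are taken to be of this form.

Define the transmit and receive sets of node $j$ by
\begin{equation}
T_j=\bigcup_{l\neq j} T_{jl},\qquad R_j=\bigcup_{i\neq j}\,(T_{ij}+\tau_{ij}).
\end{equation}
They are disjoint by \eqref{eq:success}.
Summing their densities over $j$ counts every packet twice, which gives the bound of \cite{Chitre:12}:
\begin{equation} \label{eq:upper}
S_{\cP}(\delta)\leq S(\delta)\leq N/2.
\end{equation}
A node sends at most $1/\delta$ packets per unit time.
Hence, for every $u\in\mathbb{R}$,
\begin{equation} \label{eq:shift}
\text{the symmetric difference of $T_j$ and $T_j+u$ has density at most } 2|u|/\delta.
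\end{equation}

\section{Main Results} \label{sec:main}
The first theorem shows that \eqref{eq:upper} is tight for typical placements and gives the speed of convergence.

\begin{theorem} \label{thm:generic}
Let $d\geq2$ and let $N\geq4$ be even.
For Lebesgue-almost every placement in $\mathbb{R}^d$,
\begin{equation}
\lim_{\delta\to0}S(\delta)=\frac N2 .
\end{equation}
Moreover, for almost every placement and every pairing $\cP$,
\begin{equation} \label{eq:exponent}
\frac N2-S_{\cP}(\delta)=\delta^{\frac{1}{M-1}+o(1)}\qquad\text{as }\delta\to0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{subsec:generic}.
\end{IEEEproof}

Theorem \ref{thm:generic} follows from bounds that hold for every placement.
Define the lattice
\begin{equation}
\Lambda=\Big\{\bn\in\mathbb{Z}^M:\ \sum_{j\neq i}n_{ij}\text{ is even for all }i\in[1:N]\Big\}.
\end{equation}
For a given pairing, put $\chi(\bn)=(-1)^{\sum_{i<j}b_{ij}n_{ij}}$, and call $\bn\in\Lambda$ \emph{odd} if $\chi(\bn)=-1$.
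Let
\begin{equation}
L(\delta)=\min\big\{\|\bn\|_1:\ \bn\in\Lambda\text{ is odd and }|\bn\cdot\bt|\leq\delta\big\},
\end{equation}
with $L(\delta)=\infty$ if there is no such vector.

\begin{theorem} \label{thm:every}
For every even $N\geq4$, every placement, every pairing $\cP$, and every $\delta>0$,
\begin{equation} \label{eq:every}
\frac{1}{12\,L(\delta/4)}\ \leq\ \frac N2-S_{\cP}(\delta)\ \leq\ \frac{80N^4}{L(8N^2\delta)} .
\end{equation}
In particular, $S_{\cP}(\delta)\to N/2$ as $\delta\to0$ if and only if no odd $\bn\in\Lambda$ satisfies $\bn\cdot\bt=0$.
\end{theorem}
\begin{IEEEproof}
Sections \ref{subsec:converse} to \ref{subsec:slot} prove \eqref{eq:every}.
The last assertion follows because $\Lambda$ has finitely many vectors of bounded norm, so $L(\delta)\to\infty$ exactly when no odd vector is orthogonal to $\bt$.
\end{IEEEproof}

\begin{example}[Four Nodes]
For $N=4$, the odd entries of $\bn\in\Lambda$ form the empty graph, a triangle, or a four-cycle.
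For every pairing, $\bn$ is odd exactly in the case of a triangle.
For the unit regular tetrahedron, $\bn\cdot\bt$ is then an odd integer, so $S_{\cP}(\delta)=2$ for small $\delta$.
For the unit square, the coefficient of $\sqrt2$ in $\bn\cdot\bt$ is odd, so $S_{\cP}(\delta)\to2$.
For the $3\times4$ rectangle, the coefficients $(3,-1,-1)$ give $L(\delta)\leq5$, which proves the claim in Section \ref{subsec:example}. \hfill$\lozenge$
\end{example}

\begin{example}[Nodes on a Line]
Theorem \ref{thm:generic} needs $d\geq2$.
On a line, associate the interval $I-p_i$ with each successful packet $(i,j,I)$ whose destination is to the right of its sender.
If two such intervals overlapped, the two packets would collide at the rightmost of their destinations.
These packets therefore contribute at most one to the throughput, and so do the packets sent to the left.
Hence $S(\delta)\leq2$ for all $N$. \hfill$\lozenge$
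\end{example}

The last theorem concerns growing networks and places no restriction on destinations.

\begin{theorem} \label{thm:random}
Let the $N$ nodes be independent and uniform in $[0,1]^2$.
For every $\alpha\in(0,1/2)$ there are constants $c,C>0$ such that, with probability tending to one as $N\to\infty$,
\begin{equation}
S\big(e^{-cN^2}\big)\ \leq\ \alpha N\ \leq\ S\big(e^{-CN^2}\big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:random}.
\end{IEEEproof}

\begin{remark}[Odd $N$]
Silencing one node in Theorem \ref{thm:generic} gives $(N-1)/2\leq\lim_{\delta\to0}S(\delta)\leq N/2$ for odd $N\geq5$ and almost every placement.
We do not determine the exact value in this case. \hfill$\lozenge$
\end{remark}

\section{Proof of Theorems \ref{thm:generic} and \ref{thm:every}} \label{sec:fixed}
We prove the converse of Theorem \ref{thm:every}, then its achievability, and then evaluate $L(\delta)$ for typical placements.

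Let $\be_{ij}=\be_{ji}$ be the unit vector of the pair $\{i,j\}$, with $\be_{11}=\mathbf{0}$.
For $i\neq j$ define
\begin{equation}
\bn^{ij}=\be_{1i}+\be_{ij}-\be_{1j},\qquad a_{ij}=\bn^{ij}\cdot\bt=\tau_{1i}+\tau_{ij}-\tau_{1j}.
\end{equation}
Thus $a_{ij}$ is the delay from $i$ to $j$ when each node starts its clock on hearing node $1$.
We have $\bn^{ij}\in\Lambda$, $\|\bn^{ij}\|_1\leq3$, and
\begin{equation}
\chi_{ij}:=\chi(\bn^{ij})=(-1)^{b_{1i}+b_{ij}+b_{1j}}.
\end{equation}
Since $N\geq4$, some pair $\{i,j\}\in\cP$ avoids node $1$, and $\chi_{ij}=-1$ for that pair.

\subsection{Converse} \label{subsec:converse}
Consider a $\delta$-schedule for $\cP$ with throughput $N/2-\gamma$.
Let $t_j$ be the density of $T_j$, and let $\eta_j=1-t_j-t_{j'}\geq0$.
Then $\eta_j=\eta_{j'}$, and these numbers sum to $\gamma$ when one is taken from each pair.
Let $f_j$ equal $1$ on $T_j$ and $-1$ elsewhere.
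Write $D(f,g)$ for the density of $\{f\neq g\}$.
It obeys the triangle inequality and is unchanged when both arguments are shifted or negated.

We first show that
\begin{equation} \label{eq:step}
D\big(f_k(\cdot-\tau_{kj}),\,(-1)^{b_{kj}}f_j\big)\leq2\gamma\qquad\text{for all }j,k.
\end{equation}
The case $k=j$ is trivial.
For $k=j'$, the set $R_j=T_{j'}+\tau_{jj'}$ is disjoint from $T_j$, so the left side equals $\eta_j$.
For any other $k$, both $T_k+\tau_{kj}$ and $T_j$ lie in the complement of $R_j$.
Hence $1-t_{j'}-t_k\geq0$, and the left side is at most $(1-t_{j'}-t_k)+\eta_j$.
The same reasoning for $j'$ and $k'$ gives $1-t_j-t_{k'}\geq0$, so
\begin{equation}
1-t_{j'}-t_k=\eta_j+\eta_k-(1-t_j-t_{k'})\leq\gamma .
\end{equation}
This proves \eqref{eq:step}.
Applying it from $1$ to $i$, from $i$ to $j$, and from $1$ to $j$ gives
\begin{equation} \label{eq:triangle}
D\big(f_1(\cdot-a_{ij}),\,\chi_{ij}f_1\big)\leq6\gamma .
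\end{equation}

Next, every $\bn\in\Lambda$ is a sum of $\|\bn\|_1$ vectors of the form $\pm\bn^{ij}$.
Indeed, the multigraph with $|n_{ij}|$ copies of each edge $\{i,j\}$ has even degrees, so it splits into closed trails.
To a step from $i$ to $j$, assign $\bn^{ij}$ if $n_{ij}>0$ and $-\bn^{ji}$ if $n_{ij}<0$.
The terms $\be_{1i}-\be_{1j}$ cancel along each trail, and the sum is $\bn$.
Therefore \eqref{eq:triangle} yields
\begin{equation}
D\big(f_1(\cdot-\bn\cdot\bt),\,\chi(\bn)f_1\big)\leq6\gamma\|\bn\|_1 .
\end{equation}
If $\bn$ is odd and $|\bn\cdot\bt|\leq\delta/4$, then this inequality and \eqref{eq:shift} give
\begin{equation}
1=D(f_1,-f_1)\leq\tfrac12+6\gamma\|\bn\|_1 .
\end{equation}
The lower bound in \eqref{eq:every} follows.

\subsection{Main Idea for Achievability} \label{subsec:idea}
As in Section \ref{subsec:example}, each node transmits in every other slot, and all interference is aligned with its own transmissions.
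The next lemma reduces the design to the choice of a slot length.

\begin{lemma} \label{lem:schedule}
Let $0<\epsilon\leq1/4$ and $\Delta>0$.
Suppose that, for all $i\neq j$, the number $a_{ij}/\Delta$ is within $\epsilon$ of an integer congruent to $b_{1i}+b_{ij}+b_{1j}$ modulo two.
Then $S_{\cP}(\Delta/2)\geq N/2-\epsilon N$.
\end{lemma}
\begin{IEEEproof}
Let node $i$ send packets of length $(1-2\epsilon)\Delta\geq\Delta/2$ to its partner, starting at the times $\tau_{1i}+(2m+b_{1i})\Delta$ for $m\in\mathbb{Z}$.
At node $j$, measure time in units of $\Delta$ from the origin $\tau_{1j}+b_{1j}\Delta$.
Its own packets start at even integers.
The packets of node $i\neq j$ arrive at $a_{ij}/\Delta+2m+b_{1i}-b_{1j}$, which is within $\epsilon$ of an integer of parity $b_{ij}$.
The start of a desired packet is thus at least $1-2\epsilon$ away from the start of any other packet.
All packets succeed, and each node sends at rate $(1-2\epsilon)/2$.
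\end{IEEEproof}

To find $\Delta$, we build a signal supported near the short integer combinations of the delays.
A shift by $a_{ij}$ nearly multiplies this signal by $\chi_{ij}$.
One of its frequencies must then have the same property.

\subsection{Choice of the Slot Length} \label{subsec:slot}
Put $\lambda=4N^2\delta$ and $L=L(2\lambda)$.
If $L<156N^3$, the upper bound in \eqref{eq:every} exceeds $N/2$ and there is nothing to prove.
Otherwise fix a real number $R$ with $52N^3\leq R\leq L/3$.
Then $2R+3\leq L$.

\subsubsection{A nearly invariant set}
Give $\mathbb{R}^M\times\mathbb{R}$ the norm $|(\bn,u)|=\|\bn\|_1+R|u|/\lambda$, and define
\begin{equation}
\rho(t)=\min_{\bn\in\Lambda}\big|(\bn,\,t-\bn\cdot\bt)\big| .
\end{equation}
This function is $(R/\lambda)$-Lipschitz and satisfies $|\rho(t+a_{ij})-\rho(t)|\leq3$.
Let $B_r$ be the set of points of $\Lambda\times\mathbb{R}$ of norm at most $r$.
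The set $\{\rho\leq r\}$ is the image of $B_r$ under the homomorphism $(\bn,u)\mapsto\bn\cdot\bt+u$.
Its measure $v(r)$ is positive and finite for $r>0$.

Take a maximal subset of $B_R$ whose points are more than $R/2$ apart.
The balls of radius $R/4$ around these points in $\mathbb{R}^{M+1}$ are disjoint and lie in a ball of radius $5R/4$.
There are therefore at most $5^{M+1}$ points, and by maximality the corresponding translates of $B_{R/2}$ cover $B_R$.
Hence
\begin{equation}
v(R)\leq5^{M+1}v(R/2)\leq2^{K}v(R/2),\qquad K:=3(M+1)\leq\tfrac32N^2 .
\end{equation}
Put $h=R/(2K)$.
Dividing $[R/2,R]$ into $K$ steps, we find $r$ with $R/2\leq r\leq R-h$ and
\begin{equation} \label{eq:growth}
v(r+h)\leq2v(r).
\end{equation}

\subsubsection{Assignment of signs}
If $\rho(t)<R$, choose $\bn\in\Lambda$ with $|(\bn,t-\bn\cdot\bt)|<R$ and set $\sigma(t)=\chi(\bn)$.
Two choices $\bn$ and $\tilde\bn$ satisfy $\|\bn-\tilde\bn\|_1<2R<L$ and $|(\bn-\tilde\bn)\cdot\bt|<2\lambda$, so their difference is not odd.
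Thus $\sigma$ is well defined, and it is locally constant on $\{\rho<R\}$.

Suppose that $\rho(t)<R$ and $\rho(t+a_{ij})<R$, with choices $\bn$ and $\tilde\bn$ respectively.
The vector $\tilde\bn-\bn-\bn^{ij}$ has $\ell_1$ norm less than $2R+3\leq L$, and its inner product with $\bt$ is less than $2\lambda$ in absolute value.
It is not odd, and hence
\begin{equation} \label{eq:sign}
\sigma(t+a_{ij})=\chi_{ij}\sigma(t).
\end{equation}
Define
\begin{equation}
g(t)=\sigma(t)\min\big\{h,\,(r+h-\rho(t))^+\big\},
\end{equation}
with $g(t)=0$ where $\rho(t)\geq R$.
This function is $(R/\lambda)$-Lipschitz, vanishes outside $\{\rho\leq r+h\}$, and satisfies $\int g^2\geq h^2v(r)$.
By \eqref{eq:sign}, we have $|g(t+a_{ij})-\chi_{ij}g(t)|\leq3$ for all $t$, and this difference vanishes outside a set of measure $2v(r+h)$.
Using \eqref{eq:growth}, we obtain
\begin{equation} \label{eq:energy}
\frac{\int|g(t+a_{ij})-\chi_{ij}g(t)|^2dt}{\int g^2}\leq\frac{144K^2}{R^2},\qquad
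\frac{\int|g'|^2}{\int g^2}\leq\frac{8K^2}{\lambda^2}.
\end{equation}

\subsubsection{Achievable throughput}
Draw a frequency $\omega$ with probability density proportional to $|\hat g(\omega)|^2$.
By Plancherel's theorem, the two ratios in \eqref{eq:energy} are $\E|e^{\ii\omega a_{ij}}-\chi_{ij}|^2$ and $\E\omega^2$.
There are $2M$ ordered pairs, so
\begin{equation}
\frac{R^2}{288MK^2}\sum_{i\neq j}|e^{\ii\omega a_{ij}}-\chi_{ij}|^2+\frac{\lambda^2\omega^2}{8K^2}
\end{equation}
has mean at most two.
For some $\omega$ it follows that
\begin{equation} \label{eq:freq}
|\omega|\leq\frac{4K}{\lambda},\qquad|e^{\ii\omega a_{ij}}-\chi_{ij}|\leq\frac{24K\sqrt M}{R}\leq2\epsilon\quad\text{for all }i\neq j,
\end{equation}
where $\epsilon=13N^3/R\leq1/4$.
Some $\chi_{ij}$ equals $-1$, so $\omega\neq0$.

Set $\Delta=\pi/|\omega|$.
Then $\Delta/2\geq\pi\lambda/(8K)\geq\delta$.
Since $|e^{\ii\theta}-1|\geq2|\theta|/\pi$ for $|\theta|\leq\pi$, \eqref{eq:freq} implies the hypothesis of Lemma \ref{lem:schedule}.
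Hence $N/2-S_{\cP}(\delta)\leq13N^4/R$.
Taking $R=L/3$, or $R\to\infty$ if $L=\infty$, finishes the proof of Theorem \ref{thm:every}.

\subsection{Typical Placements} \label{subsec:generic}
By Theorem \ref{thm:every} and \eqref{eq:upper}, Theorem \ref{thm:generic} follows once we show that $L(\delta)=\delta^{-1/(M-1)+o(1)}$ for almost every placement.
We use the following result of Kleinbock and Margulis \cite{Kleinbock:98}.

\begin{lemma}[\cite{Kleinbock:98}] \label{lem:KM}
Let $\phi_1,\ldots,\phi_m$ be real analytic on a connected open subset of a Euclidean space, and suppose that $1,\phi_1,\ldots,\phi_m$ are linearly independent over $\mathbb{R}$.
Then, for almost every $x$ and every $\epsilon>0$, only finitely many $(q_0,\bq)\in\mathbb{Z}\times(\mathbb{Z}^m\setminus\{\mathbf{0}\})$ satisfy $|q_0+\sum_lq_l\phi_l(x)|\leq\|\bq\|_1^{-m-\epsilon}$.
\end{lemma}

For $d\geq2$, the placements with distinct points form a connected open set on which all $\tau_{ij}$ are analytic.
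These functions are linearly independent.
Indeed, a linear relation extends by continuity to all placements.
At a placement where only $\bp_i$ and $\bp_j$ coincide, $\tau_{ij}$ is the only nondifferentiable term, so its coefficient is zero.
In particular, almost every placement has $\bn\cdot\bt\neq0$ for all nonzero $\bn\in\mathbb{Z}^M$.

Apply Lemma \ref{lem:KM} to the $M-1$ ratios $\tau_{ij}/\tau_{12}$ with $\{i,j\}\neq\{1,2\}$.
For almost every placement and every $\epsilon\in(0,1)$, we get
\begin{equation} \label{eq:dioph}
|\bn\cdot\bt|\geq c_1\|\bn\|_1^{-(M-1)-\epsilon}\qquad\text{for all nonzero }\bn\in\mathbb{Z}^M .
\end{equation}
Here $c_1,c_2,\ldots$ are positive and depend only on the placement and $\epsilon$.
This gives $L(\delta)\geq(c_1/\delta)^{1/(M-1+\epsilon)}$.

For the reverse bound, take $Q\geq1$ and the norm
\begin{equation}
\nu(\mathbf{x})=\max\big\{\|\mathbf{x}\|_1/Q,\ Q^{M-1}|\mathbf{x}\cdot\bt|\big\}
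\end{equation}
on $\mathbb{R}^M$.
Its unit ball has volume at least $c_2$.
Let $\mu_1\leq\cdots\leq\mu_M$ be the successive minima of $\Lambda$ in this norm.
By \eqref{eq:dioph}, $\mu_1^{M+\epsilon}\geq c_1Q^{-\epsilon}$.
Minkowski's second theorem \cite{Cassels:59} gives $\mu_1\cdots\mu_M\leq2^M\det(\Lambda)/c_2$, and hence $\mu_M\leq c_3Q^{\epsilon}$.

The lattice $\Lambda$ is generated by $M$ independent vectors of norm at most $\mu_M$ together with the lattice points in the parallelepiped that they span.
Since $\chi$ is a nontrivial character of $\Lambda$, one of these generators $\bn$ is odd.
It satisfies $\nu(\bn)\leq M\mu_M\leq c_4Q^{\epsilon}$.
For small $\delta$, choose $Q$ with $c_4Q^{\epsilon-(M-1)}=\delta$.
Then $|\bn\cdot\bt|\leq\delta$ and
\begin{equation}
L(\delta)\leq c_4Q^{1+\epsilon}=c_5\,\delta^{-(1+\epsilon)/(M-1-\epsilon)} .
\end{equation}
As $\epsilon$ is arbitrary, Theorem \ref{thm:generic} is proved.

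\section{Proof of Theorem \ref{thm:random}} \label{sec:random}
In this section the nodes are independent and uniform in $[0,1]^2$.
An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.
The delays are not independent, and the following two lemmas take the place of independence.

\begin{lemma} \label{lem:decay}
There is an absolute constant $C_0$ such that $|\E e^{\ii\omega\,\bn\cdot\bt}|\leq C_0|\omega|^{-1/6}$ for all $N$, all nonzero $\bn\in\mathbb{Z}^M$, and all $\omega\neq0$.
\end{lemma}

\begin{lemma} \label{lem:norm}
Let $\bU(\omega)$ be the $N\times N$ matrix with entries $e^{\ii\omega\tau_{jk}}$.
For every $\theta>0$ there are $\Omega_0,c_0>0$ such that, with high probability, $\|\bU(\omega)\|\leq\theta N$ simultaneously for all $\Omega_0\leq|\omega|\leq e^{c_0N^2}$.
\end{lemma}
\begin{IEEEproof}
Both lemmas are proved in the Appendix.
\end{IEEEproof}

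\subsection{Converse}
We count near collisions in two ways.
Lemma \ref{lem:norm} shows that they are rare, while a density argument shows that linear throughput forces many of them.

For a schedule, let $F_k$ and $G_j$ be the indicator functions of $T_k$ and $R_j$.
With $\langle\cdot\rangle$ denoting the average over $t$, define
\begin{equation}
I_h=\frac1{N^2}\sum_{j,k}\frac1{20h}\int_{-10h}^{10h}\big\langle G_j(t)F_k(t-\tau_{kj}-u)\big\rangle\,du .
\end{equation}

\begin{lemma} \label{lem:few}
For every $\kappa>0$ there are $h(\kappa),c(\kappa)>0$ such that, with high probability, every $\delta$-schedule with $\delta\geq e^{-c(\kappa)N^2}$ has $I_h\leq\kappa$ for all $0<h\leq h(\kappa)$.
\end{lemma}
\begin{IEEEproof}
Exactly one signal is present at node $j$ at each time in $R_j$.
Hence
\begin{equation}
I_0:=\frac1{N^2}\sum_{j,k}\big\langle G_j(t)F_k(t-\tau_{kj})\big\rangle\leq\frac1N .
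\end{equation}
Let $\hat{\mathbf{F}}(\omega)$ and $\hat{\mathbf{G}}(\omega)$ be the vectors of Fourier series coefficients of the $F_k$ and the $G_j$ at frequency $\omega$.
Each family has total energy at most $N$, and
\begin{equation} \label{eq:fourier}
I_h-I_0=\frac1{N^2}\sum_\omega\Big(\frac{\sin 10h\omega}{10h\omega}-1\Big)\hat{\mathbf{G}}(\omega)^*\bU(-\omega)\hat{\mathbf{F}}(\omega).
\end{equation}
The factor in parentheses has absolute value at most $\min(2,10h|\omega|)$.

By \eqref{eq:shift}, $\sum_\omega|\hat F_k(\omega)|^2|e^{\ii\omega u}-1|^2\leq2|u|/\delta$.
The average of $|e^{\ii\omega u}-1|^2$ over $u\in[0,2/\Omega]$ is at least one when $|\omega|\geq\Omega$.
Therefore $\sum_{|\omega|\geq\Omega}\|\hat{\mathbf{F}}(\omega)\|^2\leq2N/(\Omega\delta)$.

Apply Lemma \ref{lem:norm} with $\theta=\kappa/8$, and put $\Omega=e^{c_0N^2}$.
Split \eqref{eq:fourier} at $|\omega|=\Omega_0$ and $|\omega|=\Omega$, and use $\|\bU\|\leq N$ in the two outer ranges.
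The Cauchy--Schwarz inequality gives
\begin{equation}
I_h\leq\frac1N+10h\Omega_0+\frac\kappa4+2\sqrt{\frac{2}{\Omega\delta}} .
\end{equation}
The lemma follows with $h(\kappa)=\kappa/(40\Omega_0)$ and $c(\kappa)=c_0/2$.
\end{IEEEproof}

\subsubsection{Choice of scales}
Put $\beta=\alpha/100$ and $J=\lceil8000\beta^{-6}\rceil$.
Starting from $h_0=1$, choose powers of $1/2$ such that
\begin{equation}
h_{s+1}\leq\min\{\beta h_s/10,\ h(\kappa_s)\},\qquad\kappa_s=\beta^8h_s^4/20000,
\end{equation}
for $0\leq s<J$, and let $c=\min_sc(\kappa_s)$.
All of these numbers depend only on $\alpha$.
With high probability, the conclusion of Lemma \ref{lem:few} holds for every $\kappa_s$, and every dyadic square of side $h_J$ contains at most $2Nh_J^2$ nodes.
Assume this, and suppose that some $e^{-cN^2}$-schedule has throughput at least $\alpha N$.

On space--time $[0,1]^2\times\mathbb{R}$, let $\mu_F$ be the measure that places $F_k(t)\,dt/N$ on the line $\{\bp_k\}\times\mathbb{R}$ for each $k$.
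Define $\mu_G$ in the same way.
Integrals over all of space--time are taken per unit time.
Let $F^h$ and $G^h$ be the densities obtained by spreading these measures uniformly over each dyadic cube of side $h$.
For $h\geq h_J$ they take values in $[0,2]$.
Differences between successive scales are orthogonal, so some $(\ell,h)=(h_s,h_{s+1})$ satisfies
\begin{equation} \label{eq:regular}
\int|F^h-F^\ell|^2+\int|G^h-G^\ell|^2\leq\frac8J .
\end{equation}

\subsubsection{Good transmissions}
Put $\lambda=\beta\ell/5$.
Call a dyadic cube of side $\ell$ \emph{$F$-good} if $F^\ell\geq2\beta$ on it and its subset $\{F^h<\beta\}$ has volume at most $\lambda^3/4$.
Call a point \emph{$F$-good} if it lies in such a cube at distance at least $\beta\ell$ from the boundary.
The remaining points are of three kinds.
\begin{itemize}
\item The cubes with $F^\ell<2\beta$ have total $\mu_F$-mass at most $2\beta$.
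\item Each other cube that is not $F$-good has $\int|F^h-F^\ell|^2\geq\beta^5\ell^3/500$. By \eqref{eq:regular}, these cubes have total mass at most $8000/(J\beta^5)\leq\beta$.
\item The points within $\beta\ell$ of a cube boundary are covered by cubes of side $h$ with total volume at most $12\beta$. Their mass is at most $24\beta$.
\end{itemize}
Define $G$-good points in the same way. The same bounds hold for them.

Each $t\in T_{kj}$ gives a departure point $(\bp_k,t)$ and an arrival point $(\bp_j,t+\tau_{kj})$.
With weight $dt/N$, these pairs have total mass at least $\alpha$, and their marginals are $\mu_F$ and $\mu_G$.
The pairs with an $F$-good departure and a $G$-good arrival thus have mass at least $\alpha-54\beta\geq\beta$.
A dyadic time interval of length $\ell$ carries $\mu_F$-mass at most $\ell$.
Hence at least $\beta/\ell$ such intervals per unit time contain the departure of a good pair.

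\subsubsection{Counting near collisions}
For $x=(\bp,t)$ and $y=(\bq,t')$, put $w(x,y)=t'-t-\|\bp-\bq\|$.
Then $20hI_h$ is the $\mu_F\times\mu_G$ measure of $\{|w|\leq10h\}$.
On a product of two cubes of side $h$, the function $w$ varies by at most $(2+2\sqrt2)h<5h$.
Therefore
\begin{equation} \label{eq:cells}
I_h\geq\frac1{20h}\iint_{|w(x,y)|\leq5h}F^h(x)G^h(y)\,dx\,dy .
\end{equation}

Fix a good pair $(\bp_k,t_0)$, $(\bp_j,t_0+\tau_{kj})$.
Choose $\bp$ and $\bq$ uniformly in the squares of side $\lambda$ centered at $\bp_k$ and $\bp_j$.
Choose $t$ uniformly in the interval of length $\lambda$ centered at $t_0$, and $w$ uniformly in $[-5h,5h]$, all independently.
Set $t'=t+\|\bp-\bq\|+w$.
Since $|t'-t_0-\tau_{kj}|\leq2\lambda+5h<\beta\ell$, the points $x$ and $y$ stay in the two good cubes.
Each of them has probability density at most $\lambda^{-3}$.
With probability at least $1/2$, we therefore have both $F^h(x)\geq\beta$ and $G^h(y)\geq\beta$.

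The pair $(x,y)$ is uniform on a set of volume $10h\lambda^5$, so this set contributes at least $\beta^2\lambda^5/4$ to \eqref{eq:cells}.
The sets obtained from different time intervals are disjoint.
It follows that
\begin{equation}
I_h\geq\frac\beta\ell\cdot\frac{\beta^2\lambda^5}{4}=\frac{\beta^8\ell^4}{12500}>\kappa_s ,
\end{equation}
which contradicts Lemma \ref{lem:few}.
Hence $S(e^{-cN^2})\leq\alpha N$ with high probability.

\subsection{Achievability}
Fix $0<\epsilon\leq1/12$ with $1/2-3\epsilon>\alpha$.
By silencing one node, we may assume that $N$ is even.
Fix any pairing, and let $\psi(x)=(1-\operatorname{dist}(x,2\mathbb{Z})/\epsilon)^+$.
In the expansion $\psi(x)=\sum_m\psi_me^{\ii\pi mx}$, the coefficients are nonnegative, their sum is one, and $\psi_0=\epsilon/2$.
Define
\begin{equation}
\Psi(\xi)=\prod_{i<j}\psi(\xi\tau_{ij}-b_{ij}),\qquad\Omega=(2/\epsilon)^{12M}.
\end{equation}
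Let $\xi$ be Gaussian with mean zero and variance $\Omega^2$.
Expanding the product gives $\E_\xi\Psi(\xi)\geq(\epsilon/2)^M-Z$, where
\begin{equation}
Z=\sum_{\bn\in\mathbb{Z}^M\setminus\{\mathbf{0}\}}\Big(\prod_{i<j}\psi_{n_{ij}}\Big)\,\E_\xi e^{\ii\pi\xi\,\bn\cdot\bt}
\end{equation}
has nonnegative terms.
By Lemma \ref{lem:decay}, its mean over placements is at most
\begin{equation}
C_0\E_\xi|\pi\xi|^{-1/6}=O(\Omega^{-1/6})=O\big((\epsilon/2)^{2M}\big).
\end{equation}
Markov's inequality now shows that $\E_\xi\Psi(\xi)\geq\frac12(\epsilon/2)^M$ with high probability.

We have $0\leq\Psi\leq1$ and $\Pr(|\xi|>\Omega^2)\leq\Omega^{-2}<\frac12(\epsilon/2)^M$.
Hence $\Psi(\xi)>0$ for some $\xi$ with $0<|\xi|\leq\Omega^2$.
With $\Delta=1/|\xi|$, every $\tau_{ij}/\Delta$ is within $\epsilon$ of an integer of parity $b_{ij}$.
Lemma \ref{lem:schedule} applies with $3\epsilon$ in place of $\epsilon$ and gives
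\begin{equation}
S\big(\tfrac12(\epsilon/2)^{24M}\big)\geq\big(\tfrac12-3\epsilon\big)N .
\end{equation}
This proves Theorem \ref{thm:random}.

\section{Discussion} \label{sec:discussion}
We record two consequences for typical placements with $d\geq2$ and arbitrarily short packets.
Write $r_{ij}$ for the density of $T_{ij}$.

\subsection{Symmetric Traffic}
Suppose that the demands are $r_{ij}=r_{ji}=x_{ij}/2$.
Theorem \ref{thm:generic} applies to the nodes covered by any matching with at least two edges, and a single pair can alternate long packets.
Time sharing over long periods therefore approaches every $(x_{ij})$ in the convex hull of the matchings.
For even $N$, this includes uniform all-to-all traffic of total rate $N/2$.

Suppose in addition that all traffic runs between two classes of nodes, such as base stations and users.
The convex hull of the matchings of a bipartite graph is described by $x_{ij}\geq0$ and $\sum_jx_{ij}\leq1$.
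These conditions are also necessary, by the half-duplex constraint.
The symmetric rate region is thus the same as in a network without interference.

\subsection{Full-Duplex Nodes}
Suppose that \eqref{eq:success} is dropped for $k=j$.
For $k\neq j$, the packets that $k$ sends to other nodes still reach $j$ outside $R_j$.
Hence
\begin{equation}
\sum_{i\neq j}r_{ij}+\sum_{l\neq k}r_{kl}-r_{kj}\leq1 ,
\end{equation}
which has the form of the X network bound in \cite{Cadambe:09}.
Summing over all ordered pairs bounds the throughput by $N(N-1)/(2N-3)$, which is at most $N/2+2/5$ for $N\geq4$.
By Theorem \ref{thm:generic}, full-duplex operation adds at most $2/5$ to the total throughput of a typical network with even $N\geq4$.

\section{Concluding Remarks} \label{sec:conclusion}
The bound $N/2$ is tight for almost every network with an even number of nodes in two or more dimensions.
For fixed pairs, the exceptions are exactly the placements whose delays satisfy an odd relation.
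In large random networks the gain is costly, since no schedule achieves linear throughput unless it uses packets that are exponentially short in $N^2$.
Two questions are not settled here: the exact limit for odd $N\geq5$, and whether schedules that are not confined to fixed pairs can improve the exponent in \eqref{eq:exponent}.

\section*{Appendix\\ Estimates for Random Delays}

\begin{IEEEproof}[Proof of Lemma \ref{lem:decay}]
Choose $\{j,k\}$ with $n_{jk}\neq0$, put $\xi=n_{jk}\omega$, and condition on all other nodes.
The expectation takes the form $\E[A(\bp)B(\bq)e^{\ii\xi\|\bp-\bq\|}]$ with $|A|=|B|=1$.
By the Cauchy--Schwarz inequality in $\bq$, its squared modulus is at most
\begin{equation} \label{eq:cs}
\E_{\bp,\tilde\bp}\big|\E_{\bq}e^{\ii\xi u(\bq)}\big|,\qquad u(\bq)=\|\bq-\bp\|-\|\bq-\tilde\bp\|,
\end{equation}
where $\tilde\bp$ is an independent copy of $\bp$.

Write $\bq=(x,y)$ and regard $u$ as a function of $x$.
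Let $a$ and $\tilde a$ be the vertical distances from $\bq$ to $\bp$ and $\tilde\bp$.
Almost surely they are positive and distinct.
We have $u''=a^2\|\bq-\bp\|^{-3}-\tilde a^2\|\bq-\tilde\bp\|^{-3}$, which vanishes only if
\begin{equation}
a^{4/3}\|\bq-\tilde\bp\|^2=\tilde a^{4/3}\|\bq-\bp\|^2 .
\end{equation}
This is a quadratic equation in $x$.
Hence, for $\theta>0$, the set $\{x\in[0,1]:|u'|\geq\theta\}$ is a union of at most six intervals on which $u'$ is monotone.
Integration by parts bounds the integral of $e^{\ii\xi u}$ over each of them by $O(1/(|\xi|\theta))$.

The derivative $u'$ is the difference of the cosines of the polar angles of $\bq-\bp$ and $\bq-\tilde\bp$.
Given $\bq$ and $\tilde\bp$, the first angle has probability density at most one, so $\Pr(|u'|<\theta)=O(\sqrt\theta)$.
With $\theta=|\xi|^{-2/3}$, the quantity \eqref{eq:cs} is $O(|\xi|^{-1/3})$.
The lemma follows since $|\xi|\geq|\omega|$.
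\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:norm}]
By conjugation it suffices to treat $\omega>0$.
Fix $\zeta\in(0,1]$ with $24\zeta\leq\theta^4$.
For sign vectors $\mathbf{x},\mathbf{y}\in\{\pm1\}^N$ and $\phi\in\{\cos,\sin\}$, put
\begin{equation}
Y_{jk}=\frac{x_jy_k+x_ky_j}{2}\,\phi(\omega\tau_{jk})\in[-1,1],\qquad Y=\frac1M\sum_{j<k}Y_{jk}.
\end{equation}
Let $c_0=(\zeta^2/1024)^2$.
For $\Omega_0\leq\omega\leq e^{c_0N^2}$, define
\begin{equation}
m=\big\lfloor\tfrac12\sqrt{\ln\omega}\big\rfloor\leq\frac{\zeta^2N}{2048},\qquad Q=\binom m2,\qquad B=\lfloor N/m\rfloor .
\end{equation}
Since $Q\leq(\ln\omega)/8$, we can choose $\Omega_0$ so large that $C_0\omega^{-1/6}\leq e^{-Q}$ and $\zeta^2m\geq128\ln4$ throughout this range.

Consider a block of $m$ nodes.
Convexity gives $e^{\zeta Y_{jk}}\leq\cosh\zeta+Y_{jk}\sinh\zeta$.
Expand the product of these bounds over the $Q$ pairs of the block into exponentials $e^{\ii\omega\,\bn\cdot\bt}$.
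The term with $\bn=\mathbf{0}$ is $(\cosh\zeta)^Q$, and the moduli of all coefficients sum to at most $e^{\zeta Q}$.
Lemma \ref{lem:decay} gives
\begin{equation}
\E\exp\Big(\zeta\sum_{\text{block}}Y_{jk}\Big)\leq(\cosh\zeta)^Q+1\leq2e^{\zeta^2Q/2}.
\end{equation}
We now use Hoeffding's averaging argument \cite{Hoeffding:63}.
The quantity $BQY$ is the average, over all choices of $B$ disjoint blocks, of the sum of the $Y_{jk}$ within the blocks.
Disjoint blocks are independent, so Jensen's and Markov's inequalities give
\begin{equation}
\Pr(Y\geq\zeta)\leq\big(2e^{-\zeta^2Q/2}\big)^B\leq e^{-\zeta^2BQ/4}\leq e^{-\zeta^2Nm/32},
\end{equation}
where we used $\zeta^2Q\geq4\ln2$ and $BQ\geq Nm/8$.

Take a grid of spacing $\zeta/2$ in the frequency range.
At most $(3/\zeta)e^{16m^2}$ grid points have a given value of $m$, and there are $2\cdot4^N$ choices of $(\mathbf{x},\mathbf{y},\phi)$.
Both $e^{16m^2}$ and $4^N$ are at most $e^{\zeta^2Nm/128}$.
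The probability that $Y\geq\zeta$ for some choice is therefore at most $(6/\zeta)\sum_{m\geq1}e^{-\zeta^2Nm/64}$, which tends to zero.
Negating $\mathbf{x}$ negates $Y$, and $Y$ is $\sqrt2$-Lipschitz in $\omega$.
Thus, with high probability, $|Y|\leq2\zeta$ for all choices and all $\omega$ in the range.

For large $N$ this gives $|\sum_{j,k}x_jy_k\phi(\omega\tau_{jk})|\leq3\zeta N^2$, with the diagonal terms included.
By bilinearity, the bound extends to real entries in $[-1,1]$.
Splitting into real and imaginary parts gives $|\sum_{j,k}x_jy_kU_{jk}|\leq24\zeta N^2$ for complex entries of modulus at most one.
Finally,
\begin{equation}
\|\bU\|^4\leq\operatorname{tr}\big((\bU\bU^*)^2\big)=\sum_{i,l}U_{il}\sum_{j,k}\overline{U_{jl}}\,\overline{U_{ik}}\,U_{jk}\leq24\zeta N^4\leq\theta^4N^4 .
\end{equation}
\end{IEEEproof}

\end{document}
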